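\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rE}{\mathbin{\sf E}}
\newcommand{\rF}{\mathbin{\sf F}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Fin}{\mathrm{Fin}}
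\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\sq}{\subseteq}
\newcommand{\reb}{\le_{\rm B}}

\begin{document}

\title{Irreducibility of turbulent equivalence relations in the presence of an ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Hjorth's turbulence theorem, in its form for arbitrary maps, is consistent with the existence of a non-principal ultrafilter on $\N$. In the extension of Solovay's model by a generic ultrafilter, the orbit space of a generically turbulent Polish action has no injection into the hereditarily countable sets. Nor does it inject into the quotient by any equivalence relation (ER, for brevity) obtained from equalities by countable unions, countable powers and Fubini products. It follows that a Borel orbit ER has hereditarily countable complete invariants in this model only if it is Borel classifiable by countable structures. Our second main result is a theorem of ZFC: a limit of Baire measurable maps along a P-point never reduces a turbulent ER to one of the targets above.
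\end{abstract}

\subsection*{Introduction}

Let $\rE$ be an equivalence relation on a Polish space $X$. To classify the points of $X$ up to $\rE$ is to find an injection of $X/\rE$ into a set of simpler objects, such as reals, countable sets of reals, or isomorphism types of countable structures. The main obstruction to classifications of this kind is \emph{turbulence}. Hjorth \cite{h} proved that the orbit ER of a generically turbulent Polish action has no Baire measurable reduction to an orbit ER of the permutation group $S_\infty$. Kanovei and Reeken \cite{kr} proved the same for every target in a class $\cK$ which contains the equalities and is closed under countable unions, countable powers, and Fubini products modulo the ideal $\Fin$ of finite sets.

Some condition on the reduction is needed, because the axiom of choice classifies everything by reals. In Solovay's model \cite{sol} the condition holds automatically, and turbulence excludes \emph{all} injections between the quotients. The problem is then to find out which fragments of choice are compatible with this form of the theorem. The most basic one to test is the existence of a non-principal ultrafilter on $\N$, since limits along an ultrafilter are the usual source of non-Borel invariants.

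Problems of this type are studied systematically by Larson and Zapletal \cite{lz}. For the simplest irreducibility theorem, that $\rE_0$ is not smooth, an ultrafilter is known to do no harm. Di~Prisco and Todorcevic \cite{dt} proved that adjoining a generic ultrafilter to Solovay's model adds no $\rE_0$-selector, and the extension has no injection of $2^\N/\rE_0$ into the reals either \cite[Chapter~9]{lz}. See \cite{klz} for more on this model, and the recent papers \cite{kz,z} for Vitali sets under the Boolean prime ideal theorem and its fragments. For turbulence the situation has been different. Larson and Zapletal showed that it is preserved by their \emph{placid} forcings, which can add, for instance, a Hamel basis. But placid extensions contain no non-principal ultrafilter on $\N$ \cite[Chapters~9 and~12]{lz}. To our knowledge, it has remained open whether the turbulence theorem can hold together with an ultrafilter. Our first main theorem shows that it can. Here $\HC$ is the set of all hereditarily countable sets.

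\begin{theorem}\label{m1}
Let $W$ be Solovay's model\footnote{Its construction uses an inaccessible cardinal; see \ref{solovay}.} and let $\cU$ be a $\cP(\N)/\Fin$-generic ultrafilter over $W$. The following holds in $W[\cU]$, which is a model of\/ {\rm ZF+DC}. If $\rE$ is induced by a generically turbulent Polish action on $X$, then there is no injection of $X/\rE$ into $\HC$, or into $Y/\rF$, where $\rF$ is an orbit ER of a Polish action of $S_\infty$ on $Y$ or an ER on $Y$ in the class $\cK$.
\end{theorem}

The known proofs of irreducibility go through generic ergodicity: every invariant map sends a comeager set into a single class. This statement is \emph{false} in $W[\cU]$. Indeed, the translation action of $\ell^1$ on $\R^\N$ is turbulent, while
\[
x\longmapsto \lim_{k\to\cU}\,(x_0+\dots+x_k)\cdot(1,\sqrt2)\pmod{\Z^2}
\]
is a group homomorphism of $\R^\N$ onto the torus which maps $\ell^1$ onto a dense line. It therefore maps the $\ell^1$-orbits onto the orbits of an irrational flow, whose ER is classifiable by countable structures. The preimages of the flow orbits are the cosets of a proper subgroup, so none of them is comeager.

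We recover ergodicity on a small compact set, chosen in dependence on the given map. The difficulty is to keep this set turbulent, because passing to a homogeneous set for a colouring tends to disconnect the local orbits. We use local orbits to build a \emph{grid}, that is, a product of infinitely many paths with smaller and smaller steps. The Hex theorem shows that finitely many colours cannot disconnect a grid in all directions, and this leads to our second main result.

\begin{theorem}[ZFC]\label{m2}
Let $\rE$ be induced by a generically turbulent Polish action on $X$, and let $\rF$, on a Polish space $Y$, be as in Theorem~\ref{m1}. Suppose that $\cV$ is a P-point, the maps $\sigma_k:X\to Y$ are Baire measurable, and $\vartheta(x)=\lim_{k\to\cV}\sigma_k(x)$ exists for all $x$. Then $\vartheta$ is not a reduction of $\rE$ to $\rF$.
\end{theorem}

Some hypothesis on $\cV$ is necessary (Remark~\ref{sharp}).

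Theorem~\ref{m2} is proved in Section~\ref{s2}, and Theorem~\ref{m1} in Section~\ref{s3}. Both ideas of \cite{kr} are used. Generic ergodicity, which is derived there from local orbits, is applied to a turbulent action carried by the grid. Virtual classes, which \cite{kr} extracts from the work of Hjorth, are used to show that a single forcing condition determines a given map on an entire grid. Section~\ref{s4} contains applications to Borel orbit ERs, to P-ideals, and to the models $L(\R)[\cU]$.

\subsection{Preliminaries}

We fix the notation and state the known results on which the proofs depend. We work in ZFC unless another model is named.

\subsubsection{Equivalence relations}

Let $\rE,\rF$ be ERs on Polish spaces $X,Y$. A map $\vartheta:X\to Y$ is \emph{$(\rE,\rF)$-invariant} if $x\rE x'$ implies $\vartheta(x)\rF\vartheta(x')$. It is a \emph{reduction} if the converse holds too. We write $\rE\reb\rF$ if there is a Borel reduction. BM stands for Baire measurable. The relation $\rE$ is \emph{generically $\rF$-ergodic} if every BM invariant map sends a comeager set into one $\rF$-class.

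The class $\cK$ (Class~4 of \cite{kr}) is the least class containing the equalities on Polish spaces and closed under the following operations:
\begin{itemize}
\item the union of countably many ERs on one space, if it is an ER;
\item the Fubini product modulo $\Fin$, which relates $x$ and $y$ iff $x_k\rF_k y_k$ for all but finitely many $k$;
\item the countable power, which relates $x$ and $y$ iff $\{[x_k]_{\rF}:k\in\N\}=\{[y_k]_{\rF}:k\in\N\}$;
\item countable intersections, products and disjoint unions.
\end{itemize}

\subsubsection{Local orbits and turbulence}

Let a Polish group $\G$ act continuously on a Polish space $X$. Suppose that $x\in X'\sq X$, where $X'$ is open, and that $G$ is a symmetric open neighbourhood of $1_\G$. The \emph{local orbit} $\cO(x,X',G)$ consists of the endpoints of all finite chains $x=x_0,\dots,x_n$ in $X'$ with $x_{i+1}\in G\cdot x_i$. The point $x$ is \emph{turbulent} if all its local orbits are somewhere dense. The action is \emph{turbulent} if every point is turbulent and has a dense and meager orbit. It is \emph{generically turbulent} if this holds for comeager many points.

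Call an analytic ER $\rF$ \emph{calm} if the orbit ER of every turbulent Polish action is generically $\rF$-ergodic. An ER which is Borel reducible to a calm one is calm.

\begin{theorem}[Hjorth {\cite[Chapter~3]{h}}; Kanovei and Reeken \cite{kr}]\label{calm}
Orbit ERs of Polish actions of $S_\infty$ are calm. All ERs in $\cK$ are calm.
\end{theorem}

We shall prove Theorems~\ref{m1} and~\ref{m2} for all calm $\rF$.

\subsubsection{Ultrafilters and colourings}\label{uf}

An infinite set $b\sq\N$ \emph{diagonalizes} a filter if $b\setminus z$ is finite for each $z$ in the filter. A \emph{P-point} is a non-principal ultrafilter $\cV$ on $\N$ such that for every countable $\cV'\sq\cV$ some $b\in\cV$ is almost included in each member of $\cV'$. Under CH every infinite set belongs to a P-point. We use the Galvin--Shelah game characterization of P-points \cite[Section~4.4]{bj} in the following form.
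\begin{itemize}
\item[(P)] Let $\cV$ be a P-point, and let a set $a(b_0,\dots,b_{i-1})\in\cV$ be assigned to every finite sequence of finite sets. Then there are finite sets $b_i\sq a(b_0,\dots,b_{i-1})$, $i\in\N$, with $\bigcup_ib_i\in\cV$.
\end{itemize}

If $(S,+)$ is a semigroup, then the compact space $\beta S$ of ultrafilters on $S$ is a semigroup under the operation
\[
D\in p+q\iff\{s:\{t:s+t\in D\}\in q\}\in p .
\]
By the Ellis--Numakura lemma, every non-empty closed subsemigroup of $\beta S$ contains an \emph{idempotent}, that is, some $p$ with $p+p=p$; see \cite{hs}.

Finally we need the $d$-dimensional Hex theorem.

\begin{theorem}[Gale \cite{gale}]\label{hex}
Suppose that $\{0,\dots,N\}^d$ is covered by sets $A_0,\dots,A_{d-1}$. Then for some $l<d$ there is a sequence $z_0,\dots,z_n$ in $A_l$ such that $z_0(l)=0$, $z_n(l)=N$, and consecutive terms differ by at most $1$ in every coordinate.
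\end{theorem}

\subsubsection{Solovay's model}\label{solovay}

Let $\kappa$ be inaccessible in a model $V$ of ZFC, and let $V^*$ be a generic extension of $V$ by the Levy collapse $\Coll(\omega,{<}\kappa)$. By \emph{Solovay's model} we mean $W=L(\R)^{V^*}$. It satisfies ZF+DC, and each of its elements is definable in $V^*$ from a real and ordinals.

A forcing is \emph{small} if it has size less than $\kappa$. A \emph{small model} is an extension of $V$ by a small forcing, included in $V^*$. The following facts are standard; see \cite{sol} and \cite[Chapter~26]{jech}.
\begin{itemize}
\item[(s1)] Every real belongs to a small model, and any two small models are included in a third. The small models above a small model $M$ are exactly the extensions of $M$ by small forcings inside $V^*$.
\item[(s2)] If $M$ is a small model and $\bP\in M$ is a small forcing, then $\cP(\bP)\cap M$ is countable in $V^*$.
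\item[(s3)] $V^*$ is a $\Coll(\omega,{<}\kappa)$-extension of each small model $M$. A formula with parameters in $M$ holds in $V^*$ iff this collapse forces it over $M$.
\item[(s4)] If $Z,Y$ are Polish spaces and $R\sq Z\times Y$ is a set in $W$ with domain $Z$, then there are a comeager set $C\sq Z$ and a continuous $\psi:C\to Y$ whose graph is included in $R$.
\end{itemize}

The conditions of the forcing $\cP(\N)/\Fin$ are the infinite subsets of $\N$, ordered by almost inclusion. The generic filter $\cU$ is a non-principal ultrafilter in $W[\cU]$, and $W[\cU]$ satisfies DC and has the same reals as $W$; see \cite{hmw,lz}. Polish actions, analytic ERs and Borel maps are coded by reals. Hence turbulence, calmness and Borel reducibility mean the same in $V^*$, $W$ and $W[\cU]$.

\subsection{Proof of Theorem~\ref{m2}}\label{s2}

We introduce grids and find one in every generically turbulent action. We then show that a grid obstructs reductions to calm ERs, and that limits along a P-point become continuous on a suitable subgrid.

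\subsubsection{Cubes, boxes and grids}

A \emph{cube} is a compact space $Q=\prod_{j\in\N}\{0,\dots,N_j\}$, where all $N_j\ge1$. If $w$ is a finite sequence, then $[w]$ is the set of all points of $Q$ extending $w$. A pair $\langle s,t\rangle$ of points of $Q$ is
\begin{itemize}
\item \emph{near} if $\sum_j2^{-j}|s(j)-t(j)|<\infty$;
\item \emph{opposite} if there are infinitely many $j$ with $s(j)=0$ and $t(j)=N_j$.
\end{itemize}

\begin{definition}
A \emph{grid} for an ER $\rE$ on $X$ is a continuous map $\pi$ from a cube into $X$ which sends near pairs to $\rE$-equivalent pairs and opposite pairs to $\rE$-inequivalent pairs.
\end{definition}

Let $I\sq\N$ be a finite interval. An \emph{$I$-crossing} is a sequence $t_0,\dots,t_L$ in $\prod_{j\in I}\{0,\dots,N_j\}$ such that consecutive terms differ by at most $1$ in every coordinate, and $t_0(j)=0$, $t_L(j)=N_j$ for some $j\in I$. Note that $L\ge1$.

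Suppose that $I_0<I_1<\dots$ is a partition of $\N$ into finite intervals, and that $t^i_0,\dots,t^i_{L_i}$ is an $I_i$-crossing for each $i$. These data define a continuous map
\[
e:Q'=\prod_i\{0,\dots,L_i\}\to Q,\qquad e(u)=t^0_{u(0)}\cat t^1_{u(1)}\cat\cdots .
\]
The range of $e$ is called a \emph{box} in $Q$, and $e$ is its \emph{parametrization}. We always regard a box as given together with its intervals and crossings.

\begin{lemma}\label{box}
Let $e:Q'\to Q$ parametrize a box $B$.
\begin{itemize}
\item[\rm(i)] The map $e$ preserves near pairs and opposite pairs. Hence, if $\pi$ is a grid defined on $Q$, then $\pi\circ e$ is a grid.
\item[\rm(ii)] The $e$-image of a box in $Q'$ is a box in $Q$.
\item[\rm(iii)] Every non-empty relatively open subset of $B$ includes a box.
\item[\rm(iv)] Every comeager subset of $Q$ includes a box.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $j\in I_i$ we have $|e(u)(j)-e(v)(j)|\le|u(i)-v(i)|$. Moreover $\sum_{j\in I_i}2^{-j}\le2^{1-i}$, as $\min I_i\ge i$. This takes care of near pairs. If $u(i)=0$ and $v(i)=L_i$, then $e(u)(j)=0$ and $e(v)(j)=N_j$ for some $j\in I_i$. This takes care of opposite pairs.

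(ii) By the same two observations, $e$ turns a $J$-crossing of $Q'$ into an $I$-crossing of $Q$, where $I=\bigcup_{i\in J}I_i$.

(iii) If $s\in B$ and $m=\min I_i$, then $B\cap[s\res m]$ is a box. Its first crossing is obtained by prefixing $s\res m$ to every term of the $I_i$-crossing of $B$.

(iv) Let $O_i$, $i\in\N$, be open dense sets whose intersection is included in the given set. Put $m_0=0$, and suppose that $m_i$ is defined. There are only finitely many possible values of $s\res(m_i+1)$. Treating them one after another, we find $m_{i+1}>m_i$ and a sequence $r$ on the interval $(m_i,m_{i+1})$ such that every $s\in Q$ which agrees with $r$ belongs to $O_i$. On $I_i=[m_i,m_{i+1})$ take the crossing $\langle n\rangle\cat r$, $n=0,\dots,N_{m_i}$. The resulting box is included in every $O_i$.
\end{proof}

\subsubsection{Turbulent actions have grids}

The next proof is a splitting construction of Glimm--Effros type, in which each splitting is replaced by a path in a local orbit.

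\begin{proposition}\label{grid}
Let $\rE$ be induced by a generically turbulent Polish action of $\G$ on $X$, and let $C\sq X$ be comeager. Then there is a grid for $\rE$ with range included in $C$.
\end{proposition}

\begin{proof}
Fix a complete metric on $X$ and a compatible right-invariant metric $\rho$ on $\G$. The function $\|g\|=\rho(g,1_\G)$ is symmetric and subadditive. Fix open dense sets $C_j\sq X$ with $\bigcap_jC_j\sq C$. The set $\rE$ is meager in $X^2$ by the Kuratowski--Ulam theorem. So there are open dense sets $D_0\supseteq D_1\supseteq\dots$ in $X^2$ whose intersection is disjoint from $\rE$.

We define numbers $N_j\ge1$, elements $g_{j,0}=1_\G,g_{j,1},\dots,g_{j,N_j}$ of $\G$, and non-empty open sets $X_j\sq X$, beginning with $X_0=X$. Write $T_j=\prod_{i<j}\{0,\dots,N_i\}$, and for $w\in T_j$ put
\[
h_w=g_{0,w(0)}\,g_{1,w(1)}\cdots g_{j-1,w(j-1)} .
\]
The requirements are as follows.
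\begin{enumerate}
\item[(1)] $g_{j,n}\cdot\overline{X_{j+1}}\sq X_j$ for all $n\le N_j$.
\item[(2)] For $w\in T_{j+1}$, the set $h_w\cdot X_{j+1}$ is included in $C_j$ and has diameter at most $2^{-j}$.
\item[(3)] If $w,w'\in T_{j+1}$, $w(j)=0$ and $w'(j)=N_j$, then $(h_w\cdot X_{j+1})\times(h_{w'}\cdot X_{j+1})\sq D_j$.
\item[(4)] $\|h_w\,g_{j,n+1}\,g_{j,n}^{-1}\,h_w^{-1}\|\le2^{-j}$ for all $w\in T_j$ and $n<N_j$.
\end{enumerate}

Suppose that $X_j$ and all $h_w$, $w\in T_j$, are defined. Choose a symmetric open neighbourhood $G$ of $1_\G$ such that $\|h_wvh_w^{-1}\|\le2^{-j}$ for all $v\in G$ and $w\in T_j$. The set
\[
D=\{\langle y,y'\rangle:\langle h_w\cdot y,h_{w'}\cdot y'\rangle\in D_j\text{ for all }w,w'\in T_j\}
\]
is open and dense in $X^2$. Let $x\in X_j$ be a turbulent point. Its local orbit $\cO(x,X_j,G)$ is somewhere dense, so it contains points $y,y'$ with $\langle y,y'\rangle\in D$. Join them by a chain $y=y_0,\dots,y_{N_j}=y'$ in $X_j$, where $N_j\ge1$, $y_{n+1}=v_n\cdot y_n$ and $v_n\in G$. Put $g_{j,n}=v_{n-1}\cdots v_0$. Then (4) holds.

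By continuity, a sufficiently small open neighbourhood $X'$ of $y$ satisfies (1), (3) and the bound on diameters in (2), in place of $X_{j+1}$. It remains to put $X_{j+1}=X'\cap\bigcap_{w\in T_{j+1}}h_w^{-1}\cdot C_j$.

Let $Q=\prod_j\{0,\dots,N_j\}$. By (1) and (2), for each $s\in Q$ the sets $h_{s\res j}\cdot X_j$ have exactly one common point $\pi(s)$. The map $\pi$ is continuous and takes values in $C$. If $\langle s,t\rangle$ is opposite, then by (3) the pair $\langle\pi(s),\pi(t)\rangle$ belongs to infinitely many $D_j$, hence to all of them. So it is not in $\rE$.

Now let $\langle s,t\rangle$ be near, and put $f_j=h_{t\res j}h_{s\res j}^{-1}$. Then
\[
f_{j+1}=\bigl(h_{t\res j}\,g_{j,t(j)}\,g_{j,s(j)}^{-1}\,h_{t\res j}^{-1}\bigr)\,f_j .
\]
By (4) and right invariance, $\rho(f_{j+1},f_j)\le2^{-j}|s(j)-t(j)|$. Exchanging $s$ and $t$ gives the same bound for $\rho(f_{j+1}^{-1},f_j^{-1})$. Thus both $(f_j)$ and $(f_j^{-1})$ are $\rho$-Cauchy. A Polish group is complete in its two-sided uniformity, so $(f_j)$ converges to some $f\in\G$. Since $f_j\cdot\pi(s)\in h_{t\res j}\cdot X_j$ for all $j$, we obtain $f\cdot\pi(s)=\pi(t)$.
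\end{proof}

\subsubsection{Ergodicity on a grid}

\begin{lemma}\label{erg}
Let $\pi:Q\to X$ be a grid for $\rE$, and let $\rF$ be a calm ER on $Y$. There is no BM map $\psi:Q\to Y$ such that $\pi(s)\rE\pi(t)\iff\psi(s)\rF\psi(t)$ for all $s,t\in Q$.
\end{lemma}

\begin{proof}
Suppose that $\psi$ is such a map. By Lemma~\ref{box}(i),(iv) we may assume that $\psi$ is continuous. Let $Z=\prod_j\Z/2N_j\Z$. For $n\in\Z/2N_j\Z$, let $|n|\in\{0,\dots,N_j\}$ be the distance from $n$ to $0$ in the cycle. Define the continuous map $\phi:Z\to Q$ by $\phi(z)(j)=|z(j)|$. The subgroup
\[
\Lambda=\Bigl\{g\in Z:\sum\nolimits_j2^{-j}|g(j)|<\infty\Bigr\}
\]
is a Polish group under the norm given by this sum, and it acts continuously on $Z$ by translation. If $g\in\Lambda$, then $\phi(z)$ and $\phi(z+g)$ are near. So $\psi\circ\phi$ sends $\Lambda$-orbits into $\rF$-classes.

We claim that the action is turbulent. The orbits are dense, since $\Lambda$ contains all finitely supported elements. For comeager many $g\in Z$ the pair $\langle\phi(0),\phi(g)\rangle$ is opposite. Such a pair cannot be near, because $\pi$ is a grid. Hence $\Lambda$, and with it every orbit, is meager. Finally, let $z\in Z$, and let neighbourhoods of $z$ in $Z$ and of $0$ in $\Lambda$ be given. For large $m$, the first includes the cylinder determined by $z\res m$, and the second contains the $j$th unit vector for every $j\ge m$. The local orbit then contains every finite modification of $z$ beyond $m$, so it is dense in the cylinder.

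As $\rF$ is calm, $\psi\circ\phi$ sends a comeager set $Z_0\sq Z$ into one $\rF$-class. The pairs $\langle z,z'\rangle$ for which $\langle\phi(z),\phi(z')\rangle$ is opposite form a comeager subset of $Z^2$, so there is such a pair in $Z_0^2$. Then $\psi$ sends an opposite pair to an $\rF$-equivalent pair, while $\pi$ sends it to an $\rE$-inequivalent pair. This is a contradiction.
\end{proof}

\subsubsection{Uniform convergence on a box}

Mazurkiewicz \cite{maz} proved that a uniformly bounded sequence of continuous real functions on a perfect Polish space has a subsequence which converges uniformly on a perfect set. We need the perfect set to be a box. The next proposition is related to the partition theorems for products of finite sets in \cite{dt,sz}. Its proof uses the Galvin--Glazer method of idempotent ultrafilters, in the manner of \cite{bbh}.

\begin{proposition}\label{conv}
Let $Q$ be a cube, $(K,d)$ a compact metric space, $\sigma_k:Q\to K$ continuous maps, and $\cV$ a P-point. There are a box $B\sq Q$ and a set $b\in\cV$ such that $(\sigma_k)_{k\in b}$ converges uniformly on $B$.
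\end{proposition}

Let $S\sq Q$ be the countable set of all points with finite support. It is a semigroup under the coordinatewise maximum, which we denote by $+$. Let $S_m$ be the set of all $s\in S$ which vanish on $[0,m)$. We regard the terms of an $I$-crossing as elements of $S$, extending them by zeros. An $I$-crossing is then also a $J$-crossing for every finite interval $J\supseteq I$. Call a set $D\sq S$ \emph{rich} if, for every $m$, there is a crossing all of whose terms belong to $D\cap S_m$.

\begin{lemma}\label{idem}
There is an idempotent $p\in\beta S$ all of whose members are rich. It contains every $S_m$.
\end{lemma}

\begin{proof}
First, $S$ is not the union of finitely many sets $D_0,\dots,D_{d-1}$ which are not rich. Otherwise fix $m$ such that no $D_l\cap S_m$ contains a crossing. Let $N=\max_{l<d}N_{m+l}$. Send $z\in\{0,\dots,N\}^d$ to the point of $S_m$ with values $\min(z(l),N_{m+l})$ at $m+l$, $l<d$, and zeros elsewhere. Apply Theorem~\ref{hex} to the preimages of the sets $D_l$. The image of the resulting sequence is a crossing in some $D_l\cap S_m$, a contradiction.

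It follows that the set $\Omega$ of all ultrafilters with only rich members is non-empty. It is closed in $\beta S$. Each member of $\Omega$ contains $S_m$, because $S\setminus S_m$ is not rich.

We check that $\Omega$ is a subsemigroup. Let $p,q\in\Omega$, $D\in p+q$ and $m\in\N$. There is $s\in S_m$ such that $D'=\{t:s+t\in D\}\in q$. Take $m'\ge m$ beyond the support of $s$, and a crossing $t_0,\dots,t_L$ in $D'\cap S_{m'}$. Then $s+t_0,\dots,s+t_L$ is a crossing in $D\cap S_m$. Thus $D$ is rich. Now apply the Ellis--Numakura lemma to $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conv}]
Fix $p$ as in Lemma~\ref{idem}. For $s\in S$ put
\[
c(s)=\lim_{k\to\cV}\sigma_k(s),\qquad \bar c(s)=\lim_{t\to p}c(s+t).
\]
Since $p+p=p$, we also have $\lim_{t\to p}\bar c(s+t)=\bar c(s)$.

We construct numbers $m_i$, finite sets $P_i\sq S$ of points supported in $[0,m_i)$, crossings $\gamma_i$, and finite sets $b_i\sq\N$. Begin with $m_0=0$ and $P_0=\{0\}$. Given $m_i$ and $P_i$, the set of all $t\in S_{m_i}$ such that
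\begin{equation}\tag{5}
d\bigl(c(s+t),\bar c(s)\bigr)<2^{-i}\ \text{ and }\ d\bigl(\bar c(s+t),\bar c(s)\bigr)<2^{-i}\quad\text{for all }s\in P_i
\end{equation}
belongs to $p$. So it contains a crossing $\gamma_i$; take the first one in a fixed enumeration. Put $P_{i+1}=\{s+t:s\in P_i,\ t\text{ a term of }\gamma_i\}$. The set
\[
a_i=\{k:d(\sigma_k(s),c(s))<2^{-i}\text{ for all }s\in P_{i+1}\}
\]
belongs to $\cV$. Let $b_i$ be any finite subset of $a_i$. Let $m_{i+1}$ be the least number beyond the supports of the terms of $\gamma_i$ such that
\begin{equation}\tag{6}
d(\sigma_k(s),\sigma_k(s'))<2^{-i}\quad\text{whenever }k\in b_i\text{ and }s\res m_{i+1}=s'\res m_{i+1}.
\end{equation}
It exists by uniform continuity. This completes the step.

The set $a_i$ depends only on $b_0,\dots,b_{i-1}$. By (P) we can therefore choose the sets $b_i$ so that $b=\bigcup_ib_i\in\cV$. Let $B$ be the box with intervals $[m_i,m_{i+1})$ and crossings $\gamma_i$.

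For $s\in B$, let $s_i\in P_i$ be $s\res m_i$ followed by zeros. The second inequality in (5) gives $d(\bar c(s_{i+1}),\bar c(s_i))<2^{-i}$. So $\sigma(s)=\lim_i\bar c(s_i)$ exists, and $d(\bar c(s_i),\sigma(s))\le2^{1-i}$. Let $k\in b_i$. By (6), the definition of $a_i$, and (5), consecutive points in the list
\[
\sigma_k(s),\quad\sigma_k(s_{i+1}),\quad c(s_{i+1}),\quad\bar c(s_i)
\]
are at distance less than $2^{-i}$. Hence $d(\sigma_k(s),\sigma(s))\le5\cdot2^{-i}$ for all $s\in B$ and $k\in b_i$. Since each $b_i$ is finite, this is the required uniform convergence.
\end{proof}

\subsubsection{Limits along a P-point}

\begin{proof}[Proof of Theorem~\ref{m2}]
View $Y$ as a subspace of a compact metric space $K$. All the maps $\sigma_k$ are continuous on one comeager set $C\sq X$. Proposition~\ref{grid} gives a grid $\pi$ with range in $C$. Apply Proposition~\ref{conv} to the maps $\sigma_k\circ\pi$, and let $e$ parametrize the resulting box. As $b\in\cV$, the map $\psi=\vartheta\circ\pi\circ e$ is the uniform limit of the continuous maps $\sigma_k\circ\pi\circ e$, $k\in b$. So $\psi$ is continuous. If $\vartheta$ were a reduction, then $\psi$ and the grid $\pi\circ e$ would contradict Lemma~\ref{erg}.
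\end{proof}

\begin{remark}\label{sharp}
Theorem~\ref{m2} fails for arbitrary ultrafilters. Fix a countable algebra of Borel sets separating the points of $X$. Let $(\sigma_k)$ list the maps $X\to2^\N$ which are constant on the pieces of a finite partition from this algebra and take only eventually zero values. These maps are dense in the product space $(2^\N)^X$. Hence \emph{every} map $X\to2^\N$ is their limit along some ultrafilter. This includes the reductions of $\rE$ to equality given by the axiom of choice.
\end{remark}

\subsection{Proof of Theorem~\ref{m1}}\label{s3}

A map in $W[\cU]$ need not be a limit of Borel maps, so Theorem~\ref{m2} does not apply to it directly. We prove the following statement instead.

\begin{theorem}\label{canon}
The following holds in $W[\cU]$. Let $\rE$ be induced by a generically turbulent Polish action on $X$, let $\rF$ be an analytic ER on a Polish space $Y$, and let $f:X/\rE\to Y/\rF$ be any function. Then there are a grid $\pi:Q\to X$ for $\rE$ and a continuous map $\psi:Q\to Y$ such that $f([\pi(s)]_{\rE})=[\psi(s)]_{\rF}$ for all $s\in Q$.
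\end{theorem}

The plan is to find a box all of whose points lie in small models where one fixed P-point still generates an ultrafilter. Any condition which diagonalizes this P-point will then determine $f$ on the whole box.

\subsubsection{Forcing with boxes}

Fix a cube $Q$. Let $\bB$ be the set of all boxes in $Q$, ordered by inclusion. This forcing is a relative of the forcings with products of finite sets in \cite{dt,sz}. A box coded in an inner model is interpreted in larger models by its intervals and crossings; inclusion of boxes is absolute.

\begin{lemma}\label{fusion}
Let $M$ be a transitive model of\/ {\rm ZFC} containing the code of $Q$, possibly the whole universe. Let $B_0\in\bB^M$, and let $\cD_n\in M$, $n\in\N$, be open dense subsets of\/ $\bB^M$. (The sequence $(\cD_n)$ need not belong to $M$.) Then there are boxes $B_0\supseteq B_1\supseteq\dots$ in $\bB^M$ and numbers $m_0<m_1<\dots$ such that $B_\infty=\bigcap_nB_n$ is a box, and
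\[
B_{n+1}\cap[s\res m_n]\in\cD_n\quad\text{for all }s\in B_\infty\text{ and }n\in\N .
\]
\end{lemma}

\begin{proof}
Given $B_n$, let $[0,m_n)$ be the union of its first $n$ intervals. Then $B_n=A\times T$, where $A$ is a finite set of sequences of length $m_n$, and $T$ is a \emph{tail box}, that is, a box in $\prod_{j\ge m_n}\{0,\dots,N_j\}$ in the obvious sense.

For $w\in A$ the set $\{w\}\times T$ is a box. Every box included in it has the form $\{w\}\times T'$ for a tail box $T'\sq T$. Indeed, its first crossing is non-constant in some coordinate. That coordinate is at least $m_n$, so the first interval includes $[0,m_n)$, and we may delete this initial part.

Consequently, shrinking $T$ in $M$ once for each $w\in A$, we obtain a tail box $T'$ with $\{w\}\times T'\in\cD_n$ for all $w\in A$. Put $B_{n+1}=A\times T'$, keeping the first $n$ intervals and crossings of $B_n$. Each interval and each crossing is eventually left unchanged in this construction, and together they define the box $B_\infty$.
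\end{proof}

\begin{lemma}\label{pres}
If $\cV$ is a P-point, then $\bB$ forces that $\cV$ generates an ultrafilter.
\end{lemma}

\begin{proof}
Let $\dot z$ be a name for a subset of $\N$, and let $B_0\in\bB$. Apply Lemma~\ref{fusion} to the sets $\cD_k$ of all boxes deciding the statement $k\in\dot z$. For $s\in B_\infty$, put $\sigma_k(s)=1$ if $B_{k+1}\cap[s\res m_k]$ forces $k\in\dot z$, and $\sigma_k(s)=0$ otherwise. The maps $\sigma_k:B_\infty\to\{0,1\}$ are continuous.

Compose them with the parametrization of $B_\infty$, and apply Proposition~\ref{conv} and Lemma~\ref{box}(ii). We get a box $B\sq B_\infty$ and $b\in\cV$ such that $(\sigma_k)_{k\in b}$ converges uniformly on $B$. After removing finitely many elements of $b$, all $\sigma_k$, $k\in b$, coincide on $B$. By Lemma~\ref{box}(iii) we can shrink $B$ so that they are equal to a constant $\varepsilon$ on $B$.

Let $k\in b$. Every box included in $B$ includes a box on which $s\res m_k$ is constant. The latter decides $k\in\dot z$ according to $\varepsilon$. Hence $B$ forces $b\sq\dot z$ if $\varepsilon=1$, and forces $b\cap\dot z=\emptyset$ if $\varepsilon=0$.
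\end{proof}

\subsubsection{Virtual classes and the generic ultrafilter}

From now on we argue in $V^*$, and $\Vdash$ refers to forcing with $\cP(\N)/\Fin$ over $W$. Suppose that $\dot f\in W$ is a name and that
\[
a\Vdash\dot f\text{ is a function from }X/\rE\text{ to }Y/\rF .
\]
Fix a real $r$ which codes $a$, the action and $\rF$, and such that $\dot f$ is definable from $r$ and ordinals.

The next lemma says that an ultrafilter of a small model determines the value of $\dot f$ at each point of that model. The proof shows that this value is a virtual class in the sense of \cite{kr}: any two mutually generic realizations of a name for it are equivalent. That ultrafilters behave in this way is known; compare \cite[Section~7.1]{lz}. We include the argument for completeness.

\begin{lemma}\label{virt}
Let $M$ be a small model containing $r$ and a point $x\in X$. Let $\cV\in M$ be a non-principal ultrafilter on $\N$ in the sense of $M$, with $a\in\cV$. There is $y\in Y$ such that every $b$ diagonalizing $\cV$ forces $\dot f([x]_{\rE})=[y]_{\rF}$.
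\end{lemma}

\begin{proof}
Call a pair $\langle b,y\rangle$ \emph{good} if $b$ diagonalizes $\cV$ and $b\Vdash\dot f([x]_{\rE})=[y]_{\rF}$. Since the forcing adds no reals, every $b$ diagonalizing $\cV$ has a subset which is the first component of a good pair. It is therefore enough to show that $y_0\rF y_1$ for any two good pairs $\langle b_0,y_0\rangle$ and $\langle b_1,y_1\rangle$.

By (s1), $b_0$ and $y_0$ belong to an extension $M[g_0]$ by a small forcing $\bP\in M$. Let $\dot b$ and $\xi$ be names for them. Goodness is defined with parameters in $M$. So, by (s3), we can restrict $\bP$ below a condition in $g_0$ and assume that $\bP$ forces $\dot b$ to diagonalize $\cV$, and that $\langle\dot b[g],\xi[g]\rangle$ is good for every $M$-generic filter $g\sq\bP$ in $V^*$.

Let $M'\supseteq M[g_0]$ be a small model containing $b_1$. By (s2) there is an $M'$-generic filter $g\sq\bP$. We claim that $\dot b[g]\cap b_i$ is infinite for $i=0,1$. For $q\in\bP$, let $z_q\in M$ be the set of all $n$ which some extension of $q$ forces into $\dot b$. Then $q$ forces $\dot b\sq z_q$. Hence $\N\setminus z_q\notin\cV$, that is, $z_q\in\cV$. Thus $b_i$ is almost included in $z_q$, and $q$ has extensions forcing arbitrarily large elements of $b_i$ into $\dot b$. The claim follows by genericity over $M'$.

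The condition $\dot b[g]\cap b_i$ forces that $\dot f([x]_{\rE})$ is the class of both $\xi[g]$ and $y_i$. Therefore $y_0\rF\xi[g]\rF y_1$.
\end{proof}

\subsubsection{Continuity on a grid}

\begin{proof}[Proof of Theorem~\ref{canon}]
Let $a$, $\dot f$ and $r$ be as above. It suffices to find $b\sq a$ which forces the conclusion for $\dot f$. By Proposition~\ref{grid} there is a grid $\pi:Q\to X$ for $\rE$.

Take a small model $M$ containing $r$ and codes for $Q$ and $\pi$. Passing to a further small extension, we may assume that $M$ satisfies CH. Let $\cV\in M$ be a P-point of $M$ containing $a$. It is countable in $V^*$, so there is a set $b\sq a$ diagonalizing $\cV$.

By (s2) we can apply Lemma~\ref{fusion} to an enumeration $(\cD_n)$ of \emph{all} open dense subsets of $\bB^M$ which belong to $M$. Let $s\in B_\infty$. The conditions $B_{n+1}\cap[s\res m_n]$ decrease, and they generate an $M$-generic filter $g_s\sq\bB^M$. The point $s$ is the unique common point of the boxes in $g_s$. Hence $s$ and $\pi(s)$ belong to the small model $M[g_s]$.

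By Lemma~\ref{pres}, applied in $M$, the filter $\cV$ generates an ultrafilter $\cV_s$ in $M[g_s]$. The same set $b$ diagonalizes $\cV_s$, whatever $s$ is. Lemma~\ref{virt}, applied to $M[g_s]$, $\pi(s)$ and $\cV_s$, now shows that
\[
\text{for every }s\in B_\infty\text{ there is }y\in Y\text{ with }\ b\Vdash\dot f([\pi(s)]_{\rE})=[y]_{\rF}.
\]

Let $e:Q'\to Q$ parametrize $B_\infty$. The relation
\[
R=\{\langle u,y\rangle\in Q'\times Y:b\Vdash\dot f([\pi(e(u))]_{\rE})=[y]_{\rF}\}
\]
belongs to $W$ and has domain $Q'$. By (s4) it is uniformized on a comeager set by a continuous map $\psi$. By Lemma~\ref{box}(iv) this comeager set includes a box, parametrized by some $e':Q''\to Q'$. Then $b$ forces that the grid $\pi\circ e\circ e'$ and the continuous map $\psi\circ e'$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m1}]
Suppose that $\rF$ is calm and that $f:X/\rE\to Y/\rF$ is an injection in $W[\cU]$. Let $\pi$ and $\psi$ be given by Theorem~\ref{canon}. Then $\pi(s)\rE\pi(t)\iff\psi(s)\rF\psi(t)$ for all $s,t$. This is a statement about reals, so it holds in $V^*$, contrary to Lemma~\ref{erg}. By Theorem~\ref{calm}, this covers the orbit ERs of $S_\infty$ and the class $\cK$.

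It remains to consider $\HC$. Assign to $h\in\HC$ the isomorphism type of the countably infinite structure $\langle\mathrm{TC}(\{h\})\cup\omega;\in,\{h\}\rangle$, where $\mathrm{TC}$ is the transitive closure. This is an injection of $\HC$ into the orbit space of a logic action of $S_\infty$, so the previous case applies.
\end{proof}

\subsection{Applications}\label{s4}

We first combine our results with two dichotomy theorems of Hjorth, and then transfer Theorem~\ref{m1} to $L(\R)$.

\subsubsection{Borel orbit equivalence relations}

An ER is \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of the countable structures of some countable language, or equivalently to an orbit ER of $S_\infty$. For Borel orbit ERs, the generic ultrafilter produces no new classification of this kind.

\begin{corollary}\label{borel}
The following holds in $W[\cU]$. Let $\rE$ be a Borel ER induced by a Polish action on $X$. Then $X/\rE$ has an injection into $\HC$ if and only if $\rE$ is classifiable by countable structures.
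\end{corollary}

\begin{proof}
If $\rE$ is classifiable by countable structures, then canonical Scott sentences provide the injection. If it is not, then by Hjorth's dichotomy \cite{hd} there is a turbulent Polish action of the same group with a continuous equivariant embedding into $X$. Its orbit space injects into $X/\rE$, and Theorem~\ref{m1} applies.
\end{proof}

\subsubsection{Ideals}

For an ideal $\cZ$ on $\N$, let $\rE_\cZ$ be the relation $x\mathbin\triangle y\in\cZ$ on $\cP(\N)$. Let $\rE_2$ be this relation for the summable ideal $\{x:\sum_{n\in x}\frac1{n+1}<\infty\}$. It is induced by a turbulent action. In this case we can remove every restriction on the target.

\begin{corollary}\label{e2}
The following holds in $W[\cU]$. For every analytic ER $\rF$ on a Polish space $Y$, there is an injection of $\cP(\N)/\rE_2$ into $Y/\rF$ if and only if $\rE_2\reb\rF$.
\end{corollary}

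\begin{proof}
Given an injection, take $\pi$ and $\psi$ from Theorem~\ref{canon}, and let $P$ be the range of $\pi$. As $Q$ is compact, $\pi$ has a Borel right inverse on $P$. Composing it with $\psi$, we get $\rE_2\res P\reb\rF$.

Countable Borel ERs are classifiable by countable structures, hence calm. By Lemma~\ref{erg}, $\rE_2\res P$ is therefore not Borel reducible to a countable Borel ER. Hjorth \cite{hb} proved that a Borel ER which is Borel reducible to $\rE_2$ either is Borel reducible to a countable one or Borel reduces $\rE_2$. So $\rE_2\reb\rE_2\res P\reb\rF$. The converse is trivial.
\end{proof}

Now let $\cZ\ne\cP(\N)$ be a Borel P-ideal including $\Fin$. Suppose that $\cZ$ is not of the form $\{x:x\cap A\text{ is finite}\}$, and is not isomorphic to the ideal $0\times\Fin$ of subsets of $\N^2$ with finite sections. Kechris \cite{rig} proved that the restriction of $\cZ$ to some set outside $\cZ$ has a turbulent shift action; see also \cite[Section~3]{kr}. Theorem~\ref{m1} gives the following.

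\begin{corollary}
In $W[\cU]$, for every such ideal $\cZ$, for instance the density zero ideal, $\cP(\N)/\cZ$ has no injection into $\HC$ or into the quotient by an ER in $\cK$.\qed
\end{corollary}

\subsubsection{Selective ultrafilters and $L(\R)$}

\begin{corollary}
Assume that there is a supercompact cardinal, and let $\cU$ be any selective ultrafilter on $\N$. Then the conclusions of Theorems~\ref{m1} and~\ref{canon} and of the three preceding corollaries hold in $L(\R)[\cU]$.
\end{corollary}

\begin{proof}
That these conclusions are forced by $\cP(\N)/\Fin$ is a first-order statement about $L(\R)$. We have proved it for the $L(\R)$ of the Levy collapse of the least inaccessible cardinal. By the theorem of Shelah and Woodin \cite{sw}, forcing of size less than a supercompact cardinal does not change the theory of $L(\R)$. So the statement holds in the actual $L(\R)$. By a theorem of Todorcevic (see \cite{farah}), under the same hypothesis every selective ultrafilter is $\cP(\N)/\Fin$-generic over $L(\R)$.
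\end{proof}

\subsubsection*{Questions}

\begin{question}
Is the conclusion of Theorem~\ref{m1} consistent with ZF+DC and the full Boolean prime ideal theorem? Our proof does not settle this. It depends on the fact that one condition of $\cP(\N)/\Fin$ can determine a map on an entire grid.
\end{question}

\begin{question}
Can the conclusion of Theorem~\ref{m1} be obtained, together with DC and a non-principal ultrafilter on $\N$, without an inaccessible cardinal?
\end{question}

\end{document}
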